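\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\vv}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\Se}{\mathcal S}
\newcommand{\OO}{\mathcal O}
\newcommand{\G}{\mathfrak{g}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}

\title{A Short Proof of the Lian--Linshaw Howe Pair Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\be\ga$-system of the adjoint module of $sl(2)$ contains two commuting current algebras $\Theta$ and $\A$. Lian and Linshaw proved that $\Theta$ is the full commutant of $\A$, and hence is a member of a Howe pair. We deduce this from Lagrange's identity for the cross product and the positivity of the Casimir operator of $sl(2)$, by one induction on conformal weight. No invariant theory, commutative algebra or character formula is needed.
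\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A subalgebra $\A$ of a vertex algebra $\vv$ determines a second subalgebra, its {\it commutant} $\vv^{\A_+}=Com(\A,\vv)$, made up of the vertex operators that commute with all of $\A$ \cite{FZ}. It is usually easy to exhibit elements of a commutant, and hard to show that they generate it. This paper treats an example in which that step can be done by a sign argument.

\subsection{Howe pairs}
Two subalgebras of $\vv$ form a {\it Howe pair} if each is the commutant of the other. Let $\G=sl(2)$, with Killing form $K$, let $V$ be the adjoint module, and let $\Se=\Se(V)$ be its $\be\ga$-system. In a suitable basis, the generators of $\Se$ make up two vectors $\be=(\be_1,\be_2,\be_3)$ and $\ga=(\ga_1,\ga_2,\ga_3)$. The action of $\G$ on $V$ induces a homomorphism
$$\hat\rho:\OO(sl(2),-K)\rightarrow\Se$$
from the current algebra of level $-4$. Its image $\Theta$ is generated by the three components of the cross product $\be\times\ga$. The three dot products $\be\cdot\be$, $\be\cdot\ga$, $\ga\cdot\ga$ generate another subalgebra $\A$, which commutes with $\Theta$.

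\subsection{Statement of main result}
We give a new proof of the main theorem of Lian and Linshaw \cite[Theorem 1.3]{LL}.

\begin{thm}\label{main}
For $\G=sl(2)$ and $V$ the adjoint module, $(\Theta,\Se^{\Theta_+})$ is a Howe pair in $\Se$.
\end{thm}

We also recover the two sharper statements about vertex algebras that accompany it in \cite{LL}: the commutant $\Se^{\A_+}$ equals $\Theta$, and $\hat\rho$ is injective.

\subsection{Outline of proof}
Give $\be_i$ and $\ga_i$ weight $\frac12$, and put $\theta_i=(\be\times\ga)_i$. Lagrange's identity
\begin{equation}\label{lagrange}
(\be\times\ga)\cdot(\be\times\ga)+(\be\cdot\ga)^2-(\be\cdot\be)(\ga\cdot\ga)=0,
\end{equation}
when normally ordered, shows that the Virasoro element of $\Se$ differs from $\frac12\sum_i\wick{\theta_i\theta_i}$ by an element of $\A$. So if $v\in\Se^{\A_+}$ has weight $\Delta$, then
$$(2\Delta+\Omega)\,v=2\sum_{i=1}^3\sum_{n>0}\theta_i(-n)\theta_i(n)\,v,$$
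where $\Omega$ is the Casimir operator of $sl(2)$. The right side lies in $\Theta$ by induction on $\Delta$. The eigenvalues of $\Omega$ are non-negative, so $2\Delta+\Omega$ is invertible for $\Delta>0$. This gives $\Se^{\A_+}=\Theta$.

\subsection{Related work}
The proof in \cite{LL} passes to the associated graded ring $gr(\Se)$. It finds the $sl(2)[t]$-invariants there by means of Weyl's fundamental theorems and Gr\"obner bases, and lifts them back to $\Se$. Linshaw, Schwarz and Song \cite{LSS} obtain such rings of invariants from a general theorem on jet schemes of coregular representations, and Linshaw and Song \cite{LS} treat many more commutants through the invariant theory of arc spaces. The equality $\Se^{\A_+}=\Theta$ can also be read off from the decomposition of $\Se$ as an $\A\otimes\Theta$-module. Adamovi\'c, Kac, M\"oseneder Frajria, Papi and Per\v{s}e \cite{AKMPP} found this decomposition using singular vectors, characters and a $q$-series identity of Kac and Wakimoto. Each of these approaches first solves a larger problem. Here we compute neither the invariants of $gr(\Se)$ nor the branching rules.

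Our two ingredients are known separately. Lemma \ref{virasoro} is the conformal embedding $A_1\times A_1\hookrightarrow C_3$ at level $-\frac12$ studied in \cite{AKMPP}, and we verify it directly. Comparing a weight with a Casimir eigenvalue is a classical device in the theory of affine Lie algebras \cite{KK}; see also \cite{Y}. It is used to show that $\mathcal W$-algebras collapse to their affine subalgebras in \cite{AMP1}, \cite{AMP2} and \cite{A+}. These arguments are close in spirit to ours, although the criterion of \cite{A+} excludes rational levels below the critical one, such as the level $-4$ that occurs here. The contribution of this paper is the observation that the two ingredients already determine the commutant.

\section{Vertex algebras}
We fix notation and recall the textbook facts that we need; see \cite{K}. All our vertex algebras are even and defined over $\CC$. We write $a(n)$ for the operator $b\mapsto a\circ_n b$, and $\wick{ab}=a\circ_{-1}b$ for the Wick product. The modes of a Wick product are
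\begin{equation}\label{modes}
(\wick{ab})(m)=\sum_{n<0}a(n)\,b(m-n-1)+\sum_{n\ge0}b(m-n-1)\,a(n).
\end{equation}
In particular,
\begin{equation}\label{square}
(\wick{aa})(1)=a(0)^2+2\sum_{n>0}a(-n)a(n).
\end{equation}
If $a$ has conformal weight $1$, then $a(n)$ lowers weights by $n$.

\begin{exm}[Current algebras]\label{current}
Choose a basis $e_1,e_2,e_3$ of $sl(2)$ with $[e_i,e_j]=\sum_k\epsilon_{ijk}e_k$, for instance $-\frac{\sqrt{-1}}{2}$ times the Pauli matrices. Then $K(e_i,e_j)=-2\delta_{ij}$. The current algebra $\OO=\OO(sl(2),-K)$ is the universal vertex algebra on generators $e_i$ with
\begin{equation}\label{currentope}
e_i(z)e_j(w)\sim2\delta_{ij}(z-w)^{-2}+\sum_k\epsilon_{ijk}\,e_k(w)(z-w)^{-1}.
\end{equation}
Its Sugawara element is $L_\OO=\frac12\sum_i\wick{e_ie_i}$ \cite{FZ}. The operator $L_\OO(1)$ grades $\OO$ by non-negative integers, with finite-dimensional weight spaces, $\OO_0=\CC1$, and $e_i\in\OO_1$.

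The Casimir element $\Omega=-\sum_ie_i^2\in U(sl(2))$ acts on the irreducible module of dimension $2j+1$ by $j(j+1)\ge0$. Therefore
\begin{equation}\label{positive}
\begin{gathered}
\text{for $\Delta>0$, the element $2\Delta+\Omega$ acts invertibly}\\
\text{on every finite-dimensional $sl(2)$-module.}
\end{gathered}
\end{equation}
\end{exm}

\begin{exm}[$\be\ga$-ghost systems]
The vertex algebra $\Se$ \cite{FMS} has generators $\be_i=\be^{e_i}$ and $\ga_i=\ga^{e_i'}$, where $e'_1,e'_2,e'_3$ is the dual basis of $V^*$. They satisfy
$$\be_i(z)\ga_j(w)\sim\delta_{ij}(z-w)^{-1},\qquad \be_i(z)\be_j(w)\sim0,\qquad\ga_i(z)\ga_j(w)\sim0.$$
As a vector space, $\Se$ is the polynomial ring in the variables $\partial^k\be_i,\partial^k\ga_i$, $k\ge0$. For a generator $a$, the mode $a(-k-1)$ is multiplication by $\partial^ka/k!$. {\it Products written without colons are taken in this polynomial ring.} On the subring $R=\CC[\be_1,\be_2,\be_3,\ga_1,\ga_2,\ga_3]$ we have
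$$\be_i(0)=\frac{\partial}{\partial\ga_i},\qquad\ga_i(0)=-\frac{\partial}{\partial\be_i},\qquad\be_i(n)=\ga_i(n)=0\quad(n>0).$$
Hence for generators $a,b$ and $p\in R$, formula \eqref{modes} gives
\begin{align}
\wick{(ab)\,p}&=abp+(\partial a)\,b(0)p+(\partial b)\,a(0)p,\label{w1}\\
(ab)\circ_0p&=a\,b(0)p+b\,a(0)p,\label{w2}\\
(ab)\circ_1p&=a(0)b(0)p,\qquad (ab)\circ_np=0\quad(n\ge2).\label{w3}
\end{align}

We use the standard Virasoro element
$$L=\tfrac12(\omega_1+\omega_2+\omega_3),\qquad\omega_i=\be_i\,\partial\ga_i-\ga_i\,\partial\be_i,$$
for which $\partial^k\be_i$ and $\partial^k\ga_i$ have weight $k+\frac12$. Thus $L(1)$ gives a grading
$$\Se=\bigoplus_{\Delta\in\frac12\ZZ_{\ge0}}\Se_\Delta,\qquad\Se_0=\CC1,\qquad\dim\Se_\Delta<\infty.$$
In \cite{LL} the generators have weights $1$ and $0$ instead. This choice has no effect on commutants.
\end{exm}

\subsection{The commutant construction}
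Two vertex operators $a,v\in\vv$ commute if and only if $a(n)v=0$ for all $n\ge0$. The commutant of any subset of $\vv$ is a vertex subalgebra, and is unchanged when the subset is replaced by the subalgebra it generates.

In our basis, the generators $\theta^{u}=-\sum_j\wick{\be^{[u,e_j]}\ga^{e_j'}}$ of $\Theta$ are
$$\theta_i=\theta^{e_i}=\sum_{j,k}\epsilon_{ijk}\,\be_j\ga_k=(\be\times\ga)_i.$$
The basis is orthonormal for the invariant form $-\frac12K$, so the generators of the algebra $\A$ of \cite{LL} are
$$x=\tfrac12\,\ga\cdot\ga,\qquad y=-\tfrac12\,\be\cdot\be,\qquad h=\be\cdot\ga.$$
Rescaling the form only rescales $x$ and $y$. All six generators have weight $1$.

\begin{lem}\label{commute}
The $\theta_i$ satisfy \eqref{currentope}, so $e_i\mapsto\theta_i$ defines a homomorphism $\hat\rho$ of $\OO$ onto $\Theta$. Moreover, $\Theta$ and $\A$ commute.
\end{lem}

\begin{proof}
By \eqref{w2}, $\theta_i(0)$ acts on $R$ as the infinitesimal rotation
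$$\be_j\mapsto\sum_k\epsilon_{ijk}\be_k,\qquad\ga_j\mapsto\sum_k\epsilon_{ijk}\ga_k.$$
It therefore kills the dot products and sends $\theta_j$ to $\sum_k\epsilon_{ijk}\theta_k$. By \eqref{w3}, $\theta_i(1)$ acts on $R$ as $\sum_{j,k}\epsilon_{ijk}\frac{\partial^2}{\partial\be_j\partial\ga_k}$, which kills the dot products and sends $\theta_j$ to $2\delta_{ij}$. The higher modes vanish on $R$.
\end{proof}

\section{The computation of $\Se^{\A_+}$}
We shall prove the following two statements.

\begin{thm}\label{commutant}
$\Se^{\A_+}=\Theta$.
\end{thm}

\begin{thm}\label{injective}
The map $\hat\rho$ is injective, so $\Se^{\A_+}\cong\OO(sl(2),-K)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\A\subset\Se^{\Theta_+}$ by Lemma \ref{commute}, Theorem \ref{commutant} gives
$$\Theta\subset Com(\Se^{\Theta_+},\Se)\subset Com(\A,\Se)=\Theta.\qedhere$$
\end{proof}

\subsection{Lagrange's identity}

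\begin{lem}\label{virasoro}
We have
$$2L=\sum_{i=1}^3\wick{\theta_i\theta_i}+\alpha,\qquad\text{where }\ \alpha=\wick{hh}+2\,\wick{xy}+2\,\wick{yx}\in\A.$$
\end{lem}

\begin{proof}
Recall that $\theta_1=\be_2\ga_3-\be_3\ga_2$. By \eqref{w1},
\begin{align*}
\wick{(\be_2\ga_3)\,\theta_1}&=\be_2\ga_3\theta_1+\ga_2\,\partial\be_2-\be_3\,\partial\ga_3,\\
\wick{(\be_3\ga_2)\,\theta_1}&=\be_3\ga_2\theta_1-\ga_3\,\partial\be_3+\be_2\,\partial\ga_2.
\end{align*}
Subtracting, $\wick{\theta_1\theta_1}=\theta_1^2-\omega_2-\omega_3$. Summing over cyclic permutations gives the first formula below, and the other three are immediate from \eqref{w1}:
\begin{align*}
\textstyle\sum_i\wick{\theta_i\theta_i}&=(\be\times\ga)\cdot(\be\times\ga)-4L,\\
\wick{hh}&=(\be\cdot\ga)^2+2L,\\
2\,\wick{xy}&=-\tfrac12(\be\cdot\be)(\ga\cdot\ga)+2\,\be\cdot\partial\ga,\\
2\,\wick{yx}&=-\tfrac12(\be\cdot\be)(\ga\cdot\ga)-2\,\ga\cdot\partial\be.
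\end{align*}
Add the four lines. The quartic terms cancel by \eqref{lagrange}, and the quadratic terms sum to $-4L+2L+4L=2L$.
\end{proof}

\subsection{Description of $\Se^{\A_+}$}

\begin{proof}[Proof of Theorem \ref{commutant}]
Put $\C=\Se^{\A_+}$. It is the joint kernel of the homogeneous operators $x(n),y(n),h(n)$, $n\ge0$, so it is the sum of its finite-dimensional weight spaces $\C_\Delta$. By Lemma \ref{commute} it is a vertex algebra containing $\Theta$, so $\theta_i(n)\,\C_\Delta\subset\C_{\Delta-n}$ for all $n\in\ZZ$. In particular, $e_i\mapsto\theta_i(0)$ makes each $\C_\Delta$ an $sl(2)$-module, on which $\Omega$ acts by $-\sum_i\theta_i(0)^2$.

Let $v\in\C_\Delta$. Then $L(1)v=\Delta v$, and $\alpha(1)v=0$ because $\alpha\in\A$. Lemma \ref{virasoro} and \eqref{square} now give
\begin{equation}\label{key}
(2\Delta+\Omega)\,v=2\sum_{i=1}^3\sum_{n>0}\theta_i(-n)\theta_i(n)\,v.
\end{equation}

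We show that $\C_\Delta\subset\Theta$ by induction on $\Delta\in\frac12\ZZ_{\ge0}$. First, $\C_0=\CC1\subset\Theta$. Let $\Delta>0$. For $n>0$, the vector $\theta_i(n)v$ lies in $\C_{\Delta-n}$, hence in $\Theta$ by induction. So the right side of \eqref{key}, which is a finite sum, lies in $\Theta$. By \eqref{positive},
$$\C_\Delta=(2\Delta+\Omega)\,\C_\Delta\subset\Theta.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{injective}]
We use the standard argument for the simplicity of a current algebra below the critical level. The kernel $I$ of $\hat\rho$ is an ideal of $\OO$, so it is stable under $L_\OO(1)$ and hence graded. Suppose $I\ne0$, and let $I_\Delta$ be its lowest nonzero weight space. Then $\Delta>0$, since $\hat\rho(1)=1$. The modes $e_i(0)$ preserve $I_\Delta$, and the modes $e_i(n)$ with $n>0$ kill it. Applying \eqref{square} to $2L_\OO=\sum_i\wick{e_ie_i}$, we get $(2\Delta+\Omega)I_\Delta=0$. This contradicts \eqref{positive}.
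\end{proof}

\begin{rem}
The proof depends on the sign in \eqref{positive}, which reflects the fact that the level $-4$ of $\Theta$ is below the critical level $-2$. The algebra $\A$ has level $-\frac32$, so the roles of $\Theta$ and $\A$ cannot be exchanged. The equality $\Se^{\Theta_+}=\A$, which is not asserted in \cite{LL}, can be found in \cite{CHZ} and follows from \cite{AKMPP}. We also make no claim about the invariants of $gr(\Se)$. Their description \cite[Theorem 4.1]{LL} is the intermediate step that the present proof avoids.
\end{rem}

\end{document}
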